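\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{A note on exact solutions of the Kawahara equation: all solutions meromorphic in $x$ and $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All solutions of the Kawahara equation that are meromorphic in $\C^2$ are found, with no ansatz and no assumption on growth. Apart from the rarefaction waves, they are traveling waves. The same is proved for dispersion of every odd order greater than three.
\end{abstract}

In a comment \cite{K10} on a paper by Assas \cite{A}, Kudryashov discussed exact solutions of the Kawahara equation
\begin{equation}\label{kaw}
u_t+\alpha uu_x+\beta u_{xxx}-\gamma u_{xxxxx}=0,\qquad \alpha\gamma\ne0 .
\end{equation}
He rejected the nontrivial expressions of \cite{A}, derived solitary waves of degree four in $\tanh$, and stated without proof that no other solitary waves are meromorphic.

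For traveling waves $u=U(x-ct)$ the question was settled by Demina and Kudryashov \cite{DK}, after Eremenko \cite{E} had treated the Kuramoto--Sivashinsky equation. The meromorphic profiles are the elliptic functions known from \cite{KN,K90} and their degenerations. That result concerns an ordinary differential equation. It leaves open whether Eq.~\eqref{kaw} has meromorphic solutions that change their shape or speed. The Korteweg--de Vries equation has many of them \cite{AMM}, and all its local holomorphic solutions continue meromorphically in $x$ \cite{D}. Meromorphic solutions in two variables have been characterized for first order equations of inviscid Burgers type \cite{L}. We know of no such result for Eq.~\eqref{kaw}.

Here we remove the traveling wave assumption. We also allow any odd order from five on:
\begin{equation}\label{gen}
u_t+\alpha uu_x+\sum_{k=1}^m\beta_k\,\partial_x^{2k+1}u=0,\qquad \alpha\beta_m\ne0,\quad m\ge2 .
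\end{equation}
The coefficients are complex constants. For a discrete subgroup $\Gamma\subset\C$ of rank $0$, $1$ or $2$, put
\[
\wp(z)=z^{-2}+\sum_{\omega\in\Gamma\setminus0}\big[(z-\omega)^{-2}-\omega^{-2}\big],\qquad \wp'^2=4\wp^3-g_2\wp-g_3 .
\]

\begin{theorem}
Every nonconstant solution of Eq.~\eqref{gen} that is meromorphic in $\C^2$ has one of the forms
\begin{equation}\label{list}
u=\frac{x-x_0}{\alpha(t-t_0)},\qquad u=P\big(\wp(x-ct-x_0)\big),
\end{equation}
where $P$ is a polynomial of degree $m$.
\end{theorem}

The resulting list for Eq.~\eqref{kaw} is given at the end. The proof shows that the poles in $x$ can neither collide nor reach infinity in finite time. Picard's theorem then forces them to move together. We borrow the expansion at a movable singular curve from \cite{WTC}, the viewpoint of pole dynamics from \cite{AMM}, rescaling at a weighted maximum from Zalcman \cite{Z}, and averaging of conservation laws from Whitham \cite{W}. The passage from uniqueness of a Laurent series to periodicity is as in \cite{E,DK}.

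\medskip
Let $n=2m\ge4$. After multiplying $u$ and $t$ by constants, Eq.~\eqref{gen} becomes
\begin{equation}\label{eq}
\begin{gathered}
u_t+J[u]_x=0,\qquad J[u]=\tfrac12u^2-Lu,\\
L=\sum_{k=1}^mb_k\partial_x^{2k},\qquad b_m=\frac1{2n(n+1)\cdots(2n-1)} .
\end{gathered}
\end{equation}
We call the equation \emph{homogeneous} if $b_k=0$ for $k<m$. The rescaling
\begin{equation}\label{scale}
u\mapsto\varepsilon^nu(x_0+\varepsilon x,\ t_0+\varepsilon^{n+1}t)
\end{equation}
replaces $b_k$ by $\varepsilon^{n-2k}b_k$, so the homogeneous equation is the limit as $\varepsilon\to0$. All solutions below are meromorphic. A component $t=\mathrm{const}$ of the polar set is called a \emph{polar line}. The word \emph{pole} refers to the other components.

We begin with the Laurent series at a generic point of a polar curve $x=\psi(t)$. Put $z=x-\psi(t)$. The balance of $uu_x$ and $b_m\partial_x^{n+1}u$ gives
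\[
u=\sum_{j\ge0}u_j(t)z^{j-n},\qquad u_0=1 .
\]
Let $w_j$ be the coefficients of $u-\psi'$, so that $w_j=u_j$ for $j\ne n$. For $j\ge1$, Eq.~\eqref{eq} gives
\begin{equation}\label{rec}
u'_{j-n-1}=(j-2n)\Big[I(j)w_j+\sum_{k<m}d_{jk}b_kw_{j-n+2k}-\frac12\sum_{0<i<j}w_iw_{j-i}\Big].
\end{equation}
Here the $d_{jk}$ are integers, coefficients with negative index are zero, and
\[
I(j)=b_m(j-n)(j-n-1)\cdots(j-2n+1)-1 .
\]
We have $I(j)<0$ for integers $0<j<2n$. Also $I'>0$ on $[2n,\infty)$ and $I(3n)=0$. Thus $3n$ is the only positive integer root of $I$.

By induction, the $w_j$ with $j<2n$ are constants that depend only on the equation, and those with odd $j$ vanish. Therefore all poles have the same even principal part
\[
p(z)=z^{-n}+w_2z^{2-n}+\dots+w_{n-2}z^{-2}.
\]
Using also \eqref{rec} with $j=2n+1$, we get
\begin{equation}\label{lau}
u=p(z)+\psi'+w_n+O(z^2),\qquad \psi''=I(2n+1)\,u_{2n+1}.
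\end{equation}
For the homogeneous equation, $w_j=0$ when $0<j<2n$. Since $2n+3<3n$, we also have $w_{2n+2}=w_{2n+3}=0$. In this case
\begin{equation}\label{lau0}
u=z^{-n}+\psi'+u_{2n}z^n+u_{2n+1}z^{n+1}+O(z^{n+4}).
\end{equation}

Near an arbitrary point $(x_0,t_0)$, the poles are the roots $x_1(t),\dots,x_N(t)$ of a reduced Weierstrass polynomial, with $N\ge0$ and $x_j(t_0)=x_0$. Subtracting their principal parts gives
\begin{equation}\label{loc}
u=\sum_{j=1}^Np(x-x_j(t))+(t-t_0)^{-q}v(x,t),
\end{equation}
where $v$ is holomorphic, and $q=0$ unless $t=t_0$ is a polar line.

\begin{lemma}\label{coll}
If $q=0$, then $N\le1$. That is, poles do not collide.
\end{lemma}

\begin{proof}
Let $x_0=t_0=0$ and suppose $N\ge2$. By Puiseux's theorem, $x_j=\xi_jt^\mu+o(t^\mu)$ with $\mu>0$ and not all $\xi_j$ zero.

Suppose $\mu<1/(n+1)$. For $t$ near $1$, the functions $\varepsilon^nu(\varepsilon x,\varepsilon^{1/\mu}t)$ tend to $\sum(x-\xi_jt^\mu)^{-n}$. By \eqref{eq}, their $t$-derivatives are $O(\varepsilon^{1/\mu-n-1})$ away from the poles. The limit is then independent of $t$, which is false.

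Hence $\mu\ge1/(n+1)$. With new constants $\xi_j$, the rescalings \eqref{scale} tend to a solution
\[
U=\sum_{j=1}^N\big(x-\xi_jt^{1/(n+1)}\big)^{-n}
\]
of the homogeneous equation. The $\xi_j$ are distinct because $u_0=1$. As $x\to\infty$, we have $J[U]=\frac12N(N-1)x^{-2n}+O(x^{-2n-1})$. The coefficient of $x^{-2n-1}$ in \eqref{eq} therefore gives
\begin{equation}\label{mom}
\binom{2n}{n+1}\sum_j\xi_j^{n+1}=nN(N-1)\ne0 .
\end{equation}

Set $t=1$, and let $B_j$ and $A_j$ be the coefficients $u_{2n}$ and $u_{2n+1}$ of $U$ at $\xi_j$. By \eqref{lau0},
\begin{align*}
U_x^2&=n^2z^{-2n-2}-2n\big[nB_jz^{-2}+(n+1)A_jz^{-1}\big]+O(1),\\
U_{xx}^2&=n^2(n+1)^2z^{-2n-4}\\
&\qquad+2n^2(n+1)\big[(n-1)B_jz^{-4}+(n+1)A_jz^{-3}\big]+O(1).
\end{align*}
The rational functions $x^nU_x^2$ and $x^{n+2}U_{xx}^2$ are $O(x^{-n-2})$ at infinity, so the residues of each sum to zero. With $B=\sum B_j\xi_j^{n-1}$ and $A=\sum A_j\xi_j^n$, this reads
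\[
n^2B+(n+1)A=0,\qquad \tfrac13n(n-1)B+(n+1)A=0 .
\]
Thus $A=0$. But \eqref{lau} gives $I(2n+1)A_j=-n(n+1)^{-2}\xi_j$. Hence $\sum\xi_j^{n+1}=0$, contrary to \eqref{mom}.
\end{proof}

Next we need a measure of the size of a solution with no polar lines. Call a point $(x_0,t)$ \emph{$R$-regular} if there is $y\in\C\cup\{\infty\}$ such that
\[
|u(x,t)-p(x-y)|\le R^{-n}\qquad\text{for }|x-x_0|<R,
\]
where $p(\infty)=0$. This property persists when $R$ is decreased. The rescaling \eqref{scale} turns $\varepsilon R$-regular points into $R$-regular points.

Put $\sigma(x_0,t)=R^{-n}$, where $R$ is the largest number in $(0,1]$ for which the point is $R$-regular. The maximum exists because $y$ ranges over a compact set. By Lemma~\ref{coll}, $\sigma$ is locally bounded.

At an $R$-regular pole $x=\psi(t)$ we must have $y=\psi(t)$. So no other pole is closer than $R$, and by \eqref{lau}
\begin{equation}\label{speed}
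|\psi'|\le R^{-n}+|w_n| .
\end{equation}
The polar set is closed and is locally a graph over $t$. A pole can therefore be continued along any path in $t$ as long as it stays bounded.

Our main estimate, proved in Lemma~\ref{growth}, is
\begin{equation}\label{lin}
\sigma(x,t)\le C(1+|x|)\quad\text{locally uniformly in }t .
\end{equation}
We first derive its consequences, since they also apply to the limit solutions used in its proof.

\begin{lemma}\label{rigid}
Let $u$ be a solution in $\C\times\Omega$, where $\Omega\subset\C$ is a domain. Suppose that $u$ has no polar lines and satisfies \eqref{lin}.

\textup{(i)} The number of poles $x_j(t)$ in $|x|\le r$ is $O(r^{5/2})$, locally uniformly in $t$, and $u_{xx}=\sum_jp''(x-x_j(t))$.

\textup{(ii)} If $\Omega=\C$, then $u$ is constant or
\begin{equation}\label{rig}
u=\psi'(t)+f(x-\psi(t)),\qquad\psi''=\mathrm{const},
\end{equation}
where $f$ has a pole at $0$.

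\textup{(iii)} If $\psi''=0$ in \eqref{rig}, then the poles of $f$ form a group $\Gamma$, and $f$ is a polynomial of degree $m$ in the corresponding $\wp$.
\end{lemma}

\begin{proof}
(i) For large $r$, all points with $|x|\le4r$ are $R$-regular, with $R$ a constant multiple of $r^{-1/n}$. The poles there are $R$-separated, so their number is $O(r^{2+2/n})$, which is $O(r^{5/2})$. The function
\[
u-\sum_{|x_j|<3r}p(x-x_j)
\]
is holomorphic in $|x|<2r$. By regularity and separation, it is $O(R^{-n}+R^{-2}\log(r/R))=O(r)$ there. Its second derivative is therefore $O(1/r)$ on compact sets. Let $r\to\infty$.

(ii) If there are no poles, then $u=A(t)+B(t)x$ with entire $A$ and $B$. The equation gives $B'+B^2=0$ and $A'+AB=0$, so $u$ is constant.

Otherwise \eqref{speed}, \eqref{lin} and Gronwall's inequality show that each pole continues along every path. The poles are thus entire functions $x_j(t)$, distinct for every $t$. Put $\psi=x_1$, $z=x-x_1$ and $\omega_j=x_j-x_1$. Integrating (i) twice and fixing the constants by \eqref{lau}, we get
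\begin{equation}\label{ML}
u=\psi'+w_n+p(z)+\sum_{j\ne1}\big[p(z-\omega_j)-p(\omega_j)+zp'(\omega_j)\big].
\end{equation}
The terms are $O(|\omega_j|^{-4})$, so the series converges absolutely.

If there is a second pole, put $\Delta=\omega_2$. For $j>2$, the entire function $\xi_j=\omega_j/\Delta$ omits $0$ and $1$, so it is constant. Comparing the constant term of \eqref{ML} at $z=\Delta$ with \eqref{lau} gives
\[
\Delta'=\Delta p'(\Delta)+\sum_{j>2}\big[p((1-\xi_j)\Delta)-p(\xi_j\Delta)+\Delta p'(\xi_j\Delta)\big].
\]
The right side is a polynomial in $1/\Delta$ with constant coefficients. Hence $\Delta'$ is bounded where $|\Delta|\ge1$, and $\Delta$ grows at most linearly. Being entire and free of zeros, $\Delta$ is constant. So all $\omega_j$ are constant, and $u=\psi'+f(z)$. The second formula in \eqref{lau} shows that $\psi''$ is constant.

(iii) Now $Lf-f^2/2=K$ for a constant $K$. Multiplication by $f'$ and integration give a first integral $E(f,f',\dots,f^{(n-1)})$.

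At any pole, the bracket in \eqref{rec} with $j=2n$ equals $K$. This fixes $w_{2n}$, and then all $w_j$ with $j<3n$. Linearize the part of $E$ that comes from $b_mf^{(n)}-f^2/2$ at $f=z^{-n}$, in the direction $z^{s-n}$. The result is $e(s)z^{s-3n}$ with a polynomial $e$, and differentiation in $z$ gives $(s-3n)e(s)=-nI(s)$. So $w_{3n}$ enters the constant term of $E$ linearly, with coefficient $-nI'(3n)\ne0$. The value of $E$ thus fixes $w_{3n}$, and \eqref{rec} fixes the remaining coefficients.

Hence $f$ has the same Laurent series at all poles, and its poles are exactly its periods. As $p'$ is odd, $\sum p'(\omega_j)=0$. By \eqref{ML}, $f$ is then a linear combination of $1,\wp,\wp'',\dots,\wp^{(n-2)}$, which is a polynomial of degree $m$ in $\wp$.
\end{proof}

We now describe a solution on small scales. Let $u_\nu$ be rescalings \eqref{scale} of a solution $u$, with arbitrary centers and $\varepsilon_\nu\to0$. Their principal parts are $p_\nu(z)=\varepsilon_\nu^np(\varepsilon_\nu z)$.

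\begin{lemma}\label{limit}
Suppose that every compact set in $\C^2$ consists of $1$-regular points of $u_\nu$ for large $\nu$. Then a subsequence converges, together with its poles and their velocities, to a function
\begin{equation}\label{U}
U=h+\sum_{\omega\in\Lambda}(x-ct-\omega)^{-n},\qquad c=h+g,
\end{equation}
with constants $h$ and $g$. Either $\Lambda$ has at most one point and $g=0$, or $\Lambda$ is a translated lattice and $g\ne0$. A lattice has density $\kappa|g|^{2/n}$, and in all cases
\begin{equation}\label{JU}
J[U]=\tfrac12h^2+\theta g^2+c\sum_{\omega\in\Lambda}(x-ct-\omega)^{-n}.
\end{equation}
Along this subsequence, for each fixed $R\ge1$:

\textup{(a)} if the origin is $R$-regular for all large $\nu$, then $|h|+|g|\le C_0R^{-n}$;

\textup{(b)} if $|h|+|g|\le C_0^{-1}R^{-n}$, then the origin is $R$-regular for all large $\nu$.

\noindent The positive constants $\kappa$, $\theta$ and $C_0$ depend only on $n$.
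\end{lemma}

\begin{proof}
By \eqref{speed}, the poles have speed at most $2$ for large $\nu$. Fix $(x_0,t_0)$ and let $|t-t_0|<1/16$. If at time $t_0$ there is a pole $\psi_\nu$ within $1/4$ of $x_0$, it stays within $3/8$ of $x_0$, and $|u_\nu-p_\nu(x-\psi_\nu(t))|\le1$ for $|x-x_0|<1/2$. Otherwise no pole comes within $1/8$ of $x_0$, and the $u_\nu$ are uniformly bounded for $|x-x_0|<1/16$.

Montel's theorem and a diagonal argument give a limit $U$. It solves the homogeneous equation in $\C^2$ and has no polar lines. Regularity passes to the limit, so all points are $1$-regular for $U$.

If $U$ is constant, take $\Lambda$ empty. Otherwise Lemma~\ref{rigid} applies, and $\psi''=0$ because $\psi'$ is bounded. Put $G_k=\sum_{\omega\in\Gamma\setminus0}\omega^{-k}$. Then \eqref{ML} gives \eqref{U} with $g=G_n$.

The left side of \eqref{rec} now vanishes, so by induction $w_j=0$ unless $n$ divides $j$. Hence $\Gamma$ is invariant under rotation by $2\pi/n$. So either $\Gamma=0$, or $n=4$ and $\Gamma$ is a square lattice, or $n=6$ and $\Gamma$ is a hexagonal lattice. For these lattices $g\ne0$, since the discriminant is nonzero. The formula for the density follows by scaling.

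For $f=U-c$, the constant term at a pole gives
\[
K=Lf-\tfrac12f^2=I(2n)\binom{2n-1}{n}G_{2n}=\Big[\frac12-\binom{2n-1}{n}\Big]G_{2n}.
\]
Also $J[U]=cf+c^2/2-K$. The classical relations $G_8=3G_4^2/7$ and, when $G_4=0$, $G_{12}=25G_6^2/143$ now give \eqref{JU}, with $\theta=100/7$ for $n=4$ and $\theta=882/11$ for $n=6$. For $n\ge8$ we always have $g=0$, and we put $\theta=\kappa=1$.

By scaling it is enough to prove (a) and (b) for $R=1$. In (a), the unit disc contains at most one pole of $U(\cdot,0)$. So the period of the lattice, if there is one, is bounded below, and $g$ is bounded. Evaluating $U$ at a point of the disc away from $y$ and from the poles then bounds $h$.

In (b), the period is large if $C_0$ is large. Let $y$ be a pole nearest to $0$, or $y=\infty$ if there is none. Then $|U(x,0)-(x-y)^{-n}|\le1/2$ for $|x|\le1$, and the assertion follows from the convergence.
\end{proof}

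The next lemma describes how $h$ and $g$ vary over long distances. Let $W\subset\C^2$ be a domain with coordinates $(X,T)$. Assume that
\begin{equation}\label{hyp}
\ell_\nu\to\infty,\qquad\varepsilon_\nu^2\log\ell_\nu\to0,
\end{equation}
and that for each compact $W'\subset W$, all points of $\ell_\nu W'$ are $1$-regular for $u_\nu$ when $\nu$ is large. A \emph{local limit over} $Y\in W$ is a subsequential limit \eqref{U} of $u_\nu(Y_\nu+\cdot)$, where $Y_\nu/\ell_\nu\to Y$.

\begin{lemma}\label{aver}
After passing to a subsequence, there are bounded holomorphic functions $H$ and $F$ in $W$ such that $H_T+F_X=0$ and every local limit over $Y$ satisfies
\begin{equation}\label{HF}
h=H(Y),\qquad\tfrac12h^2+\theta g^2=F(Y).
\end{equation}
If $W=D\times\C$, then $|h|+|g|$ has the same value for all local limits.
\end{lemma}

\begin{proof}
Fix $(X_0,T_0)\in W$ and a small $\delta>0$, and write $(x,t)=\ell_\nu(X,T)$. Take the poles $x_j$ that lie in $|X-X_0|<2\delta$ at $T=T_0$, and follow them for $|T-T_0|<\delta/4$. Their speeds are at most $2$, so they include all poles in $|X-X_0|<3\delta/2$. The functions
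\[
H_\nu=u_\nu-\sum_jp_\nu(x-x_j),\qquad F_\nu=J[u_\nu]-\sum_jx_j'\,p_\nu(x-x_j),
\]
where $J$ has the rescaled coefficients, satisfy $\partial_TH_\nu+\partial_XF_\nu=0$. For $|X-X_0|<\delta$ the first is holomorphic, and hence so is the second.

For $|z|\ge1$ we have $|p_\nu(z)|\le C(|z|^{-4}+\varepsilon_\nu^2|z|^{-2})$. The poles are $1$-separated, so those at distance more than $R$ from $x$ contribute $O(R^{-2}+\varepsilon_\nu^2\log\ell_\nu)$ to each sum. By \eqref{U}, \eqref{JU} and \eqref{hyp}, the values of $(H_\nu,F_\nu)$ therefore tend to $(h,\frac12h^2+\theta g^2)$ along any sequence of points that defines a local limit.

Every sequence of points has such a subsequence, and $|h|+|g|\le C_0$. So $H_\nu$ and $F_\nu$ are uniformly bounded for large $\nu$, and Montel's theorem gives limits $H$ and $F$ that satisfy \eqref{HF}. By \eqref{HF}, the limits on overlapping bidiscs agree. A diagonal argument proves the first assertion.

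Let $W=D\times\C$. By Liouville's theorem $H$ and $F$ do not depend on $T$, so $F$ is constant. In view of \eqref{HF}, it remains to show that $H$ is constant. This is clear if $F-H^2/2\equiv0$.

Otherwise choose a disc $D'\Subset D$ on whose closure $(F-H^2/2)/\theta$ has a holomorphic square root $g_0(X)$ without zeros. Put $W'=D'\times\{|T|<1\}$. Every local limit over $\overline{W'}$ is a lattice moving rigidly with velocity $H+g_0$ or $H-g_0$. By Lemma~\ref{limit}, the following statements hold uniformly in $\ell_\nu W'$ as $\nu\to\infty$:
\begin{itemize}
\item every point lies within a fixed distance of a pole;
\item every pole has velocity $H\pm g_0+o(1)$;
\item poles at a bounded distance from each other in $\C^2$ have the same sign.
\end{itemize}
Since $W'$ is connected, the sign is the same throughout $\ell_\nu W'$. Passing to a subsequence and changing the sign of $g_0$ if necessary, we have $g=g_0(X)$ and $c=H(X)+g_0(X)$ over $W'$.

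We now use the conservation of the number of poles. Let $\varphi\in C_c^\infty(W')$ and $X_j(T)=x_j(\ell_\nu T)/\ell_\nu$. Since the $X_j$ are holomorphic,
\[
0=\int\partial_T\sum_j\varphi(X_j(T),T)\,dA(T)=\int\sum_j(\varphi_T+x_j'\varphi_X)(X_j(T),T)\,dA(T).
\]
Here $dA$ is area and the derivatives are Wirtinger derivatives.

For fixed $R\ge1$ and large $\nu$, a square of side $R$ in the $x$-plane contains $\kappa|g|^{2/n}R^2+O(R)$ poles, uniformly over the support of $\varphi$. Divide the last identity by $\ell_\nu^2$, and let $\nu\to\infty$ and then $R\to\infty$. We obtain
\[
\iint(\varphi_T+c\varphi_X)\,|g|^{2/n}\,dA(X)\,dA(T)=0 .
\]
Thus $\partial_X\big(c\,g^{1/n}\,\overline{g^{1/n}}\big)=0$, and $c^ng$ is constant in $D'$. So is $\frac12(c-g)^2+\theta g^2=F$. These two forms in $(c,g)$ have no common zero except the origin, so their level curves meet in finitely many points. Hence $H=c-g$ is constant in $D'$, and therefore in $D$.
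\end{proof}

\begin{lemma}\label{growth}
Every solution in $\C\times\Omega$ with no polar lines satisfies \eqref{lin}.
\end{lemma}

\begin{proof}
After a translation, let the disc $|t|\le\delta$ lie in $\Omega$. It is enough to show that
\[
\lambda(r)=\sup_{|x|<r,\ |t|<\delta}\sigma(x,t)\Big(1-\frac{|x|}r\Big)^n\Big(1-\frac{|t|}\delta\Big)
\]
is $O(r)$. Suppose that $\lambda(r)/r\to\infty$ along a sequence $r\to\infty$. We omit the index $\nu$.

Choose $(x_0,t_0)$ at which the weighted value is at least $\lambda/2$, and put
\[
d_1=1-\frac{|x_0|}r,\quad d_2=1-\frac{|t_0|}\delta,\quad\varepsilon^{-n}=2^{n+2}\sigma(x_0,t_0),\quad\ell=\frac{rd_1}\varepsilon .
\]
By the definition of $\lambda$,
\begin{equation}\label{box}
\sigma\le\varepsilon^{-n}\qquad\text{for }|x|\le|x_0|+rd_1/2,\quad|t-t_0|\le\delta d_2/2 .
\end{equation}
Since $\varepsilon^{-n}\ge\lambda/(d_1^nd_2)$, we have $\varepsilon\to0$ and, for large $r$,
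\[
r\lambda^{1/n}\le\ell\le\varepsilon^{-n-1},\qquad\frac{\delta d_2}{\varepsilon^{n+1}\ell}\ge\frac{\delta\lambda}r\to\infty .
\]
So \eqref{hyp} holds, and after the rescaling \eqref{scale} the time radius in \eqref{box} is much larger than $\ell$.

Fix $Q>1$ with $C_0Q^{-n}<C_0^{-1}4^{-n}$. Let $x_*$ be the point of the segment $[0,x_0]$ with $|x_*|=\max\{0,r(1-Qd_1)\}$. For large $r$,
\[
\sigma(x_*,t_0)\le(Q\varepsilon)^{-n}.
\]
For $x_*\ne0$ this follows from the definition of $\lambda$. For $x_*=0$ it holds because $\sigma(0,t)$ is bounded.

As $|x_*-x_0|\le Qrd_1$, we may assume that $(x_*-x_0)/(rd_1)\to X_*$. Let $D$ be the $1/4$-neighborhood of the segment $[0,X_*]$. By \eqref{box}, Lemma~\ref{aver} applies with $W=D\times\C$.

After rescaling, the point $(x_*,t_0)$ is $Q$-regular, so a local limit there has $|h|+|g|\le C_0Q^{-n}$. The point $(x_0,t_0)$ is not $4$-regular, because $2^{n+2}<4^n$. A local limit there has $|h|+|g|>C_0^{-1}4^{-n}$. This contradicts Lemma~\ref{aver}.
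\end{proof}

Two possibilities remain to be examined: accelerating waves and polar lines.

\begin{lemma}\label{acc}
In \eqref{rig} we have $\psi''=0$.
\end{lemma}

\begin{proof}
Suppose that $\psi''=a\ne0$. After a translation and a Galilean transformation, $\psi=at^2/2$. At $t=0$, Eq.~\eqref{eq} gives $J[u]=-ax+\mathrm{const}$.

Put $M(r)=\sup_{|x|\le r}\sigma(x,0)$. By regularity and Cauchy's estimates, $|J[u]|\le CM(r)^2$ at some point within distance $1$ of $x=r$. Hence $r\le CM(r)^2$ for large $r$. Since $M(r)=O(r)$, there is a sequence $r\to\infty$ with $M(4r)\le8M(r)$.

Rescale about the origin with $\varepsilon^{-n}=2M(4r)$, and put $\ell=r/\varepsilon$. Then $r\varepsilon^{2n}$ is bounded, so \eqref{hyp} holds, and we may assume that $-ar\varepsilon^{2n}\to k$. For a small fixed $\eta>0$ and $|t|\le\eta r\varepsilon^n$, we have $|\psi|\le r$ and $|\psi'|\le\varepsilon^{-n}/2$. By \eqref{rig}, the points with such $t$ and $|x|<2r$ are $\varepsilon$-regular. So Lemma~\ref{aver} applies with $W=\{|X|<2,\ |T|<\eta\}$.

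Consider a local limit over $(X,0)$ taken at points with $t=0$. Its poles, if any, have velocity $0$, and its flux is $kX$. By \eqref{JU}, $F(X,0)=kX$. Moreover $g=0$ or $g=-h$. So at each point of $T=0$,
\[
F=\tfrac12H^2\qquad\text{or}\qquad F=(\tfrac12+\theta)H^2 .
\]
By analyticity, one of these holds on the whole disc $|X|<2$. A square cannot have a simple zero, so $k=0$. Hence $h=g=0$ for all these local limits.

On the other hand, some point with $|x|\le r$ has $\sigma(x,0)\ge M(r)/2\ge\varepsilon^{-n}/32$. After rescaling it is not $4$-regular, contrary to Lemma~\ref{limit}(b).
\end{proof}

\begin{lemma}\label{line}
A solution in $\C^2$ with a polar line $t=t_0$ equals $(x-x_0)/(t-t_0)$.
\end{lemma}

\begin{proof}
Let $t_0=0$. For $x$ outside a discrete set, expand $u=\sum_{k\ge-q}f_k(x)t^k$, where $q\ge1$ and $f_{-q}\not\equiv0$.

\emph{The case $q=1$.} The terms in $t^{-2}$ give $f_{-1}'=1$, and after a translation $f_{-1}=x$. The function $\tilde u=u-x/t$ satisfies
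\[
\tilde u_t+(x\tilde u)_x/t+J[\tilde u]_x=0 .
\]
Suppose $\tilde u\not\equiv0$. Its first nonzero coefficient $f_k$, $k\ge0$, satisfies $(k+1)f_k+xf_k'=0$. So $f_k=Cx^{-k-1}$ with $C\ne0$.

Near the origin, $\tilde u$ has the form \eqref{loc} with a holomorphic remainder. If $N=0$, then $f_k$ is holomorphic at $0$. If $N\ge1$, then $k=0$ and $f_0$ has a pole of order $n$. Both conclusions contradict the formula for $f_k$. Hence $u=x/t$.

\emph{The case $q\ge2$.} We show that this cannot occur. The terms in $t^{-2q}$ show that $f_{-q}$ is a nonzero constant. For $k>-q$, the terms in $t^{k-q}$ give
\[
f_{-q}f_k'=-(k-q+1)f_{k-q+1}-\sum_{\substack{i+j=k-q\\ i,j>-q}}f_if_j'+Lf_{k-q}' .
\]
By induction, $f_k$ is a polynomial of degree at most $(k+q)/(q-1)$. In particular $f_0$ has no poles, so $N=0$ in \eqref{loc} at every point of the line $t=0$.

Thus $t^qu=\sum_dA_d(t)x^d$ is holomorphic near a closed bidisc $|x|\le1$, $|t|\le\delta$, and $A_d$ vanishes at $0$ to order at least $(q-1)d$. By the Schwarz lemma,
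\begin{equation}\label{Ad}
|A_d(t)|\le C(|t|/\delta)^{(q-1)d}.
\end{equation}
Hence $u(\cdot,t)$ has no poles in $|x|<R(t)=(\delta/|t|)^{q-1}$.

Lemmas~\ref{growth} and \ref{rigid}(i) apply for $0<|t|\le\delta$. For fixed $r$, the function $\sum_j\log^+(r/|x_j(t)|)$ is subharmonic in $t$ and vanishes near $t=0$. On $|t|=\delta$ it is at most $Cr^{5/2}$, and by the maximum principle the same bound holds inside. So the number of poles in $|x|\le r$ is $O(r^{5/2})$ uniformly in $0<|t|\le\delta$. Therefore
\begin{equation}\label{uxx}
|u_{xx}(0,t)|\le C\sum_j|x_j(t)|^{-4}\le C'R(t)^{-3/2}=O\big(|t|^{3(q-1)/2}\big).
\end{equation}

By \eqref{Ad}, each $\partial_x^du(0,t)$ with $d\ge2$ is bounded as $t\to0$. At $x=0$, Eq.~\eqref{eq} and its $x$-derivative then give
\[
u_x=q/t+O(1),\qquad uu_{xx}=(q-q^2)/t^2+O(1/t).
\]
So $u_{xx}(0,t)$ has order exactly $q-2$ at $t=0$. Since $q-2<3(q-1)/2$, this contradicts \eqref{uxx}.
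\end{proof}

\begin{proof}[Proof of the Theorem]
If $u$ has a polar line, Lemma~\ref{line} gives the first form in \eqref{list}, once the normalization is undone. Otherwise \eqref{lin} holds by Lemma~\ref{growth}. Then $u$ has the form \eqref{rig} by Lemma~\ref{rigid}(ii), with $\psi''=0$ by Lemma~\ref{acc}. Lemma~\ref{rigid}(iii) gives the second form.
\end{proof}

Let us return to the Kawahara equation. For a traveling wave, the function $V=\alpha u-c=A\wp^2+B\wp+C$, with $A\ne0$, must make $\frac12V^2+\beta V''-\gamma V''''$ constant. Up to additive constants,
\begin{align*}
V''&=20A\wp^3+6B\wp^2-3Ag_2\wp,\\
V''''&=840A\wp^4+120B\wp^3-168Ag_2\wp^2-(120Ag_3+18Bg_2)\wp .
\end{align*}
The coefficients of $\wp^4$, $\wp^3$ and $\wp^2$ give
\begin{equation}\label{ell}
\alpha u=1680\gamma\,\wp^2-\frac{280\beta}{13}\,\wp+c-168\gamma g_2-\frac{31\beta^2}{507\gamma},\qquad\wp=\wp(x-ct-x_0),
\end{equation}
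and the coefficient of $\wp$ gives
\begin{equation}\label{g3}
g_3=\frac{7\beta g_2}{780\gamma}-\frac{31\beta^3}{4745520\gamma^3}.
\end{equation}
These are the waves listed in \cite{DK}. By the Theorem, \emph{the solutions of Eq.~\eqref{kaw} that are meromorphic in $\C^2$ are exactly the constants, the functions $(x-x_0)/(\alpha(t-t_0))$, and the waves \eqref{ell} subject to \eqref{g3}.}

If $\Gamma$ has rank one, then $\wp(z)=k^2(\coth^2kz-2/3)$, $g_2=4k^4/3$ and $g_3=-8k^6/27$, with $k\ne0$. Condition \eqref{g3} then requires $\beta\ne0$ and becomes
\[
(s-1)(10s^2+31s+31)=0,\qquad s=52\gamma k^2/\beta .
\]
A shift of $x_0$ turns $\coth$ into $\tanh$, and we recover the solitary waves of \cite{K10} with their six values of $k$. Rank zero requires $\beta=0$.

\medskip
\textbf{Conclusion.} The known traveling waves and the rarefaction waves exhaust the meromorphic solutions of the Kawahara equation. No method that produces a quotient of entire functions of $x$ and $t$ can give another solution, whatever functions and however many phases it uses. The same rigidity holds in every higher odd order. The condition $m\ge2$ is sharp, as the multisoliton solutions of the Korteweg--de Vries equation show. The Theorem makes no statement about real solitary waves that have no meromorphic continuation, or about equations with dissipative terms.

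\end{document}
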